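\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{cite}
\newtheorem{theorem}{Theorem}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\e{\epsilon}
\begin{document}
\title{Wormholes inducing arbitrarily long inflation in $R+R^2$ gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Euclidean wormholes which end on an inflating universe are studied in the Robertson Walker background in quadratic gravity. In pure $R^2$ gravity no asymptotically flat wormhole of this kind exists, either in vacuum or with a fluid $p=w\rho$, and the piece-wise solution proposed earlier violates the Hamiltonian constraint. In $R+\alpha R^2-2\Lambda$ gravity with $-1/(8\alpha)\le\Lambda\le0$ and $0<w<1/3$ we prove that such wormholes exist, with any prescribed number of throats and any sufficiently large curvature $R_0$ at nucleation. Dust together with radiation also supports one. Each is a single real and smooth solution of the full field equations, with no added inflaton and no potential barrier. Under $\tau=it$ it inflates for at least $\frac32\alpha R_0-O(\ln\alpha R_0)$ e-folds, and the acceleration stops at a finite time. For $\Lambda=0$ the range of $w$ is sharp: wormholes with arbitrarily large $R_0$ exist if and only if $0<w<1/3$.
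\end{abstract}

\section{Introduction}
An $R^2$ term in the gravitational action drives inflation without any additional field \cite{staro}, but it does not explain how inflation began. One possibility is creation from nothing \cite{HH}. Another is tunnelling out of an existing flat or anti-de Sitter (AdS) space through a Euclidean wormhole.
\par
The axionic wormhole of Giddings and Strominger \cite{GS} is continued to Lorentz time at a minimum of the scale factor $a(\tau)$, and the resulting universe collapses. An expanding universe needs a ``wineglass'' geometry, which passes through a throat and ends at a maximum of $a(\tau)$. Such wormholes go back to Lavrelashvili, Rubakov and Tinyakov \cite{LRT}, and their AdS version was proposed as the origin of inflation in \cite{BP}. Jonas, Lavrelashvili and Lehners \cite{zoo} found numerical families, including oscillating ones, for a double well potential and for a massive dilaton coupled to an axion. Recent numerical solutions with flat and AdS ends \cite{LL1,LL2} give long inflation at small charge. There the inflaton has to cross a barrier of its potential. Analytic and piece-wise backgrounds are obtained in \cite{men} from a joint ansatz for the metric and the potential. Fluids have been used to support wormholes in Einstein gravity in \cite{carlini}, and for complex bra-ket geometries in \cite{braket}.
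\par
Less is known in quadratic gravity. An approximate oscillating tube joined to de Sitter space is given in \cite{fuku}. Axionic wormholes with an $R^2$ term are studied in \cite{kana}, and complex wormholes with the Starobinsky potential in \cite{fuzzy}. Modak and Biswas \cite{MB} argued that in pure $R^2$ gravity a wormhole evolves to a universe oscillating in $\tau$ and then to exponential expansion in $t$. Their argument puts together separate solutions, obtained by keeping different terms at different epochs.
\par
Our aim is to decide when this whole sequence occurs in one solution of the field equations. We show that it does not occur in the setting of \cite{MB}. We then prove that it does occur once the Einstein term and a fluid with $0<w<1/3$ are present, with any number of oscillations and with arbitrarily long inflation. For a flat end, no other constant $w$ allows arbitrarily large curvature at nucleation. To our knowledge these are the first real wineglass wormholes for Starobinsky inflation, and we know of no earlier existence proof with a sharp condition on the matter.
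\par
Two ideas are borrowed. In the Einstein frame the fluid couples exponentially to the scalaron, and this replaces the barrier just as the dilaton coupling does in the numerical solutions of \cite{zoo}. The asymptotic region is reached by Coleman's overshoot and undershoot argument \cite{cole}.
\par
Section 2 contains the field equations and section 3 the non-existence results. The wormholes are constructed in section 4. Their Lorentzian evolution, energy conditions and action are treated in section 5, and section 6 is a discussion.

\section{The field equations in the Euclidean background}
With $8\pi G=1$ we take
\be\label{act}
S_E=\int d^4x\sqrt g\Big[-\frac12\big(R+\alpha R^2-2\Lambda\big)+\rho\Big],\qquad ds^2=d\tau^2+a^2(\tau)\,d\Omega_\kappa^2 ,
\ee
up to boundary terms, where $\alpha>0$. The energy density $\rho$ is a function of conserved number densities, each proportional to $a^{-3}$. We define
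\be
b=-8\alpha\Lambda\in[0,1],\qquad r=2\alpha(R-4\Lambda),\qquad F=1+2\alpha R=1-b+r .
\ee
The value $b=0$ is the Starobinsky model. The value $b=1$ gives the Lagrangian $\alpha(R-4\Lambda)^2$, from which \cite{MB} starts before putting $\Lambda=0$.
\par
Lengths are measured in units of $\sqrt{6\alpha}$. This sets $\alpha=1/6$ and takes a factor $6\alpha$ out of the action. We write $\rho=3\mu(a)/a^4$, so that a fluid $p=w\rho$ with $\rho>0$ has
\be
\mu=Ma^\gamma,\qquad \gamma=1-3w,\qquad M>0 .
\ee
Treating $F$ as an independent variable and restoring the lapse $\cal N$, the Lagrangian is proportional to
\[
-\frac{Faa'^2+a^2a'F'}{\cal N}+{\cal N}\Big[-\kappa Fa+\frac{a^3}{4}\big((F-1)^2-b\big)+\frac{\mu}{a}\Big].
\]
For ${\cal N}=1$ the field equations can be arranged as
\begin{align}
&(a^2)''+(r-b)a^2=2\kappa,\label{e1}\\
&P'=a^3r-\mu_a,\qquad P=a^3r',\label{e2}\\
&Fa^2(\kappa-a'^2)=\mu+\frac{a^4}{4}\big[(r-b)^2-b\big]+a'P,\label{e3}
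\end{align}
where $\mu_a=d\mu/da$. The constraint \eqref{e3} is preserved by \eqref{e1} and \eqref{e2}. In pure $R^2$ gravity one has $F=r=2\alpha R$, and the equations are
\be\label{pure}
(a^2)''+ra^2=2\kappa,\qquad P'=-\mu_a,\qquad ra^2(\kappa-a'^2)=\mu+\frac{r^2a^4}{4}+a'P .
\ee
Unless stated otherwise $\kappa=1$, so that the end of the wormhole can be the exterior of a ball in flat or hyperbolic space.
\par
A real continuation to Lorentz time needs a surface of time symmetry \cite{GH}. By an \emph{inflating wormhole} we therefore mean a smooth solution on $0\le\tau<\infty$ with $a>0$ and
\be\label{bc}
a'(0)=r'(0)=0,\quad a''(0)<0;\qquad a\to\infty,\quad r\to0,\quad \frac{a'}{\sqrt{1+ba^2/4}}\to1\quad(\tau\to\infty).
\ee
The end is flat for $b=0$ and AdS for $b>0$. In pure $R^2$ gravity we use \eqref{bc} with $b=0$. We call $\tau=0$ the mouth and denote the values there by $a_0$, $r_0$. A local minimum of $a$ is a throat. Equation \eqref{e1} gives
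\be\label{mouth}
(r_0-b)\,a_0^2>2 .
\ee
If $\mu_a>0$, an inflating wormhole solving \eqref{e1}--\eqref{e3} has
\be\label{pos}
r>0\quad\hbox{everywhere}.
\ee
Otherwise $r$ would attain a minimum with $r\le0$ and $r'=0$, whereas \eqref{e2} gives $r''<0$ at such a point.

\section{Restrictions on possible wormhole configurations}

\subsection{Pure $R^2$ gravity:}
The solutions of \cite{MB} follow from $a'^2=\kappa+ca^2+c_1/a^2$. The first equation in \eqref{pure} then gives $r=-4c$, and the vacuum constraint becomes $4c(ca^4+c_1)=4c^2a^4$. Hence for every $\kappa$
\be
c\,c_1=0 .
\ee
The wormhole with $c=0$ and the de Sitter solution with $c_1=0$ are both allowed. The oscillating solution used to link them has $c<0$ and $c_1<0$, so it violates the constraint.
\par
No other link exists. In vacuum, or for $\gamma\le0$, we have $P'\ge0$. Then $r\ge r_0>0$, contrary to \eqref{bc}.
\par
For $\gamma>0$ consider any solution with $a'(0)=r'(0)=0$ and $r_0>0$. Then $P$ is negative and decreasing for $\tau>0$. Suppose that $r>0$ and that $a$ is bounded away from zero on $[0,\infty)$. Since $aa''=1-a'^2-ra^2/2$, we have $a'\le1$. It follows that $|P|=\int\gamma Ma^{\gamma-1}d\tau\to\infty$, and also
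\[
r(\tau)\ge\int_\tau^\infty\frac{|P|}{a^3}\,d\tau\ge|P(\tau)|\int_0^\infty\frac{ds}{(a(\tau)+s)^3}=\frac{|P(\tau)|}{2a^2(\tau)} .
\]
Thus $(a^2)''\to-\infty$, which is impossible. This excludes an inflating wormhole, in which $r$ would decrease to zero.
\par
For $0<\gamma<2$ the lower bound on $a$ is automatic while $r>0$, because the constraint gives $r_0a^2\ge Ma^\gamma$ wherever $a'\le0$. The solution then stays regular until $r$ changes sign, and the above argument shows that this happens at a finite $\tau$. We use this fact in section 3.3.

\subsection{The Einstein term included, with $w\ge1/3$ or $w\le-1/3$:}
In vacuum, or for $w\ge1/3$, \eqref{e2} gives $P'>0$ while $r>0$. By \eqref{mouth} $r$ increases from a positive value, so \eqref{bc} fails for every $b$.
\par
For $b=0$ and $w\le-1/3$, the ratio $\mu/a^2$ is bounded away from zero at large $a$. Equations \eqref{e3} and \eqref{bc} then make $aa'r'$ less than a negative constant. As $a\sim\tau$, this gives $r\to-\infty$, a contradiction.

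\subsection{Bound on the curvature for $-1/3<w\le0$ and $\Lambda=0$:}
Here $1\le\gamma<2$. Suppose that there is a sequence of inflating wormholes, with arbitrary values of $M$, along which $r_0\to\infty$. Put $Z=r_0a_0^2>2$. The constraint gives $\mu(a_0)=(1+1/r_0)Z-Z^2/4>0$, so along a subsequence $Z\to Z_\infty\in[2,4]$.
\par
If we measure $a$ and $\tau$ in units of $r_0^{-1/2}$ and $r$ in units of $r_0$, the field equations tend to \eqref{pure}. For $Z_\infty<4$ the limit has $M>0$, and its $r$ changes sign at a finite time by section 3.1. Continuous dependence then contradicts \eqref{pos}. So $Z\to4$ and $\mu(a_0)\to0$, and the rescaled solution tends to the round hemisphere away from its pole.
\par
Let $\tau_1$ be the first time at which $a=a_0/4$. There $Fa^2\to1/4$, $F/r_0\to1$ and $a'\to-\sqrt{15}/4$. Let $a_t$ be the radius at the next zero of $a'$, so that $a_t=o(a_0)$. With $y=Fa$ the constraint reads
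\be\label{cy}
a^2a'y'=ay-\mu-\tfrac14a^2(y-a)^2 .
\ee
At $ay=1/2$ and $a\le a_0$ the right side is positive, so $ay$ decreases there if $a$ does. Hence $ra^2<ay\le1/2$ from $\tau_1$ until $a=a_t$. At that point \eqref{cy} gives
\be\label{yt}
y_t\le\frac{2\mu(a_t)}{a_t}\le\frac{2\mu(a_0)}{a_0}=o(\sqrt{r_0}),
\ee
where we used that $\mu/a$ is non-decreasing.
\par
Now define $G=(y-y_t)/(aa')$. It is smooth through the throat, since $(aa')'=1-ra^2/2>0$ there, and $G(\tau_1)\le-r_0$. Equations \eqref{e1} and \eqref{cy} give
\be
G'=\frac{aG^2}{4}+\frac{E(a)}{(aa')^2},\qquad E(a)=y_t-\frac{\mu}{a}-\frac a4(a-y_t)^2 .
\ee
Here $E(a_t)=0$ and $dE/da\le[a^2-(y_t-2a)^2]/4$, so $E\le a^2(a-a_t)/4$ for $a\ge a_t$.
\par
Let $[\tau_1,\tau_2]$ be the largest interval on which $a\le a_0/4$, $ay\le1/2$ and $G\le-r_0/2$. On it $(a^2)''\ge1$, and $d(aa')^2/da=2a-ra^3$ gives $(aa')^2\ge(a^2-a_t^2)/2$. Therefore
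\[
G'\le\frac{aG^2}{4}+\frac a2,\qquad \Big(-\frac1G\Big)'\le\frac a2,\qquad \int_{\tau_1}^{\tau_2}a\,d\tau\le2\sqrt2\Big(\frac{a_0}{4}\Big)^2<\frac1{r_0}.
\]
So $G\le-2r_0/3$ throughout. Beyond the throat $G<0$ implies $ay<a_0y_t=o(1)$. The interval can thus end only when $a$ has grown back to $a_0/4$. There $aa'\ge a_0/8$, and by \eqref{yt}
\[
y=y_t+Gaa'\le o(\sqrt{r_0})-r_0a_0/16<0 ,
\]
which contradicts \eqref{pos}. The results of this section can be summed up as follows.

\begin{theorem}
Let the matter be absent or be a fluid $p=w\rho$ with $\rho>0$. Pure $R^2$ gravity has no inflating wormhole. The Starobinsky model has none in vacuum and none for $|w|\ge1/3$. For $-1/3<w\le0$, any inflating wormhole in that model has $r_0$ below a constant which depends only on $w$.
\end{theorem}

\section{Solution of the Euclidean field equations with any number of throats}
We now fix $b\in[0,1]$ and a large value $r_0=1/\e$, and put
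\be
a=2\sqrt\e\,\xi,\qquad d\tau=2\sqrt\e\,d\sigma,\qquad r=\phi/\e,\qquad \mu=16\e\lambda\,g(\xi).
\ee
The constant $\lambda>0$ measures the amount of matter. We treat two cases together:
\begin{itemize}
\item[(I)] a fluid with $0<w<1/3$, for which $g=\xi^\gamma$ and $0<\gamma<1$;
\item[(II)] dust and radiation, for which $g=\xi+\nu$ with $0<\nu<\pi/2$. In this case we set $\gamma=0$.
\end{itemize}
In both cases $g$ is increasing and concave, $g(\xi)/\xi$ decreases, and $\xi g_\xi\le g$. In this section a prime means $d/d\sigma$. The field equations become
\begin{align}
&(\xi^2)''+4(\phi-\e b)\xi^2=2,\label{s1}\\
&\Pi'=4\e(\xi^3\phi-\lambda g_\xi),\qquad \Pi=\xi^3\phi',\label{s2}\\
&[\phi+\e(1-b)]\,\xi^2(1-\xi'^2)=4\e\lambda g+\xi^4[(\phi-\e b)^2-\e^2b]+\xi'\Pi .\label{s3}
\end{align}
We first control the exact solutions which start at a throat, and then choose their parameters so that \eqref{bc} holds.

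\subsection{Solution near a throat:}
Define
\be
j(z)=\int_0^z\frac{1-(1+s^2)^{(\gamma-1)/2}}{s^2}\,ds,\qquad J=j(\infty).
\ee
We have $J>0$ because $\gamma<1$. For parameters $(u,v,\lambda)$ with $u+v>0$ we prescribe at $\sigma=0$
\be\label{data}
\xi=A,\quad \xi'=0,\quad \phi=\phi_*=\frac{u+v}{2J},\quad \phi'=\frac qA,\quad q=\frac{v-u}{2}.
\ee
The parameters will range over compact sets. All constants $C$ are independent of $\e$, and all estimates for $\e\to0$ are uniform on these sets.
\par
The constraint \eqref{s3} requires
\[
\frac{A}{g(A)}\Big\{[\phi_*+\e(1-b)]A-[(\phi_*-\e b)^2-\e^2b]A^3\Big\}=4\e\lambda .
\]
The left side increases strictly from zero on a fixed small interval of $A$. So there is a unique small root, continuous in the parameters, and
\be\label{A}
\phi_*A^2=4\e\lambda\,g(A)\,(1+o(1)),\qquad A\to0 .
\ee
Put $\sigma=Az$ and $\xi=AX$. By \eqref{A}, equations \eqref{s1} and \eqref{s2} tend to
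\[
(X^2)_{zz}=2,\qquad (X^3\Phi_z)_z=-\gamma\phi_*X^{\gamma-1},
\]
where $\Phi$ is the limit of $\phi$. The solution with the data \eqref{data} is
\be\label{inner}
X=\sqrt{1+z^2},\qquad \Phi=\frac{\phi_*[1+zj(z)]+qz}{\sqrt{1+z^2}},\qquad \Phi(-\infty)=u,\quad \Phi(+\infty)=v .
\ee
The exact solution converges to \eqref{inner} in $C^2$ on bounded intervals of $z$. A throat can therefore connect two different values $u$ and $v$ of the curvature. The condition $J>0$ is the analogue of the bound on the dilaton coupling in \cite{GS}. The reflection $\sigma\to-\sigma$ exchanges $u$ and $v$, so it is enough to study $\sigma\ge0$.

\subsection{Solution from a throat to a maximum for $v>0$:}
Let $v$ be bounded away from zero and put $\sigma_+=3\pi/(4\sqrt v)$. Let $[0,T]$ be the largest subinterval of $[0,\sigma_+]$ on which
\be\label{boot}
|\phi|\le1+\sup|\Phi|,\qquad \xi^2\ge(A^2+\sigma^2)/20 .
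\ee
Equation \eqref{s1} is linear in $\xi^2$ and gives $\xi^2\le C(A^2+\sigma^2)$. So $\xi$ is comparable with $d=A+\sigma$. Concavity gives $\int_0^\sigma g_\xi\,d\sigma\le Cg(d)$. Also $d^4\le Cg(d)$, and $|\Pi(0)|=|q|A^2\le C\e g(A)$. Integration of \eqref{s2} then yields
\be\label{Pi}
|\Pi|\le C\e\,g(d)\le C\e\,g(A)\frac dA\le CAd,\qquad |\phi'|\le\frac{CA}{(A+\sigma)^2}.
\ee
Thus $\phi$ varies by at most $C/L$ on $\sigma\ge LA$. Using \eqref{inner} on $\sigma\le LA$ and then taking $L$ large, we obtain
\be\label{conv}
\sup_{[0,T]}|\phi(\sigma)-\Phi(\sigma/A)|\to0,\qquad \int_0^T|\phi-v|\,d\sigma\to0 .
\ee
Variation of constants in \eqref{s1} gives
\[
\xi^2=A^2\cos(2\sqrt v\sigma)+\frac{\sin^2(\sqrt v\sigma)}{v}-\frac{2}{\sqrt v}\int_0^\sigma\sin\big(2\sqrt v(\sigma-s)\big)\,(\phi-\e b-v)\,\xi^2\,ds .
\]
With \eqref{conv} this implies
\be\label{sph}
\xi^2=A^2+\frac{\sin^2(\sqrt v\sigma)}{v}+o(1)(A^2+\sigma^2),\qquad (\xi^2)'=\frac{\sin(2\sqrt v\sigma)}{\sqrt v}+o(1)\,\sigma .
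\ee
On $[0,\sigma_+]$ we have $\sin^2(\sqrt v\sigma)/v\ge0.09\,\sigma^2$. So both inequalities in \eqref{boot} are strict for small $\e$, and $T=\sigma_+$.
\par
By \eqref{sph} and \eqref{s1}, the first positive zero of $\xi'$ lies at $\pi/(2\sqrt v)+o(1)$, and $(\xi^2)''=-2+o(1)$ there. It is a non-degenerate maximum, and the data on it depend continuously on the parameters. We integrate \eqref{s2} up to this point. Since $g_\xi(\xi)\le g_\xi(\sigma/5)$, which is integrable, dominated convergence applies. At the maximum we find
\be\label{cap}
\phi=v+o(1),\qquad \xi=v^{-1/2}+o(1),\qquad \frac{\Pi}{4\e}=B(u,v,\lambda)+o(1),
\ee
where
\be\label{B}
B=\frac{2}{3v}-\frac{\lambda K}{v^{\gamma/2}}\quad\hbox{in case (I)},\qquad
B=\frac{2}{3v}-\frac{\pi\lambda}{2\sqrt v}+\lambda\nu\,\frac{v-u}{v+u}\quad\hbox{in case (II)},
\ee
and $K=\gamma\int_0^{\pi/2}\sin^{\gamma-1}\!s\,ds$. The last term in case (II) is the limit of $\Pi(0)/4\e$, obtained from \eqref{A} with $J=1$. In case (I) that limit is zero.

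\subsection{Solution from a throat to the asymptotic region for small $|v|$:}
Let $u$ be bounded away from zero and let $|v|\le\eta\le u/2$. Then $q<0$, and $\Phi$ decreases to $v$ with $\Phi_z<0$ for $z\ge0$. Let $[0,T)$ now be the largest interval on which $\phi>0$ and $\phi'<0$. We claim that for every sufficiently small $\eta$, and then for small $\e$,
\be\label{claim}
4\phi\xi^2\le1\quad\hbox{on}\quad[0,T).
\ee
As long as \eqref{claim} holds we have $(\xi^2)''\ge1$, so $\xi$ increases. Equation \eqref{s1} integrates to
\be\label{first}
\xi^2\xi'^2=\xi^2-A^2+\e b(\xi^4-A^4)-4\int_A^\xi\phi\,x^3dx ,
\ee
and hence $(\xi^2-A^2)/2\le\xi^2\xi'^2\le\xi^2+\e b\xi^4$. The lower bound gives $\int_0^\sigma g_\xi\,d\sigma\le Cg(\xi)$, as one sees by splitting the integral at $\xi=2A$. Then \eqref{s2} yields
\[
-\Pi+4\e\int_0^\sigma\xi^3\phi\,d\sigma=-\Pi(0)+4\e\lambda\int_0^\sigma g_\xi\,d\sigma\le C\e\,g(\xi).
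\]
Both terms on the left are non-negative. In the second we use that $\phi$ decreases, together with the upper bound on $\xi'$. This gives, with constants independent of $\eta$,
\be\label{decay}
|\phi'|\le\frac{C\e\,g(\xi)}{\xi^3}\le\frac{CA}{\xi^2};\qquad\quad \phi\le\frac{Cg(\xi)\sqrt{1+\e b\xi^2}}{\xi^4}\quad\hbox{for }\xi\ge1 .
\ee
In particular $4\phi\xi^2\le C(\xi^{-1}+\sqrt\e)\le1/2$ for $\xi\ge\xi_1$, with a fixed $\xi_1\ge1$.
\par
Take $\eta\le1/(16\xi_1^2)$, and take $L\ge2$ so large that $\Phi(L)\le v+\eta/4$. For $\sigma\le LA$ we have $4\phi\xi^2=o(1)$. For $\sigma\ge LA$ we have $\phi\le2\eta$, so $4\phi\xi^2\le1/2$ also when $\xi\le\xi_1$. The bound \eqref{claim} is thus never saturated, which proves the claim.
\par
These bounds keep the solution regular up to $T$, and exactly one of the following occurs.
\begin{itemize}
\item[(O)] $T<\infty$ and $\phi(T)=0$. Then $\phi'(T)<0$. Indeed $\Pi'(T)<0$ by \eqref{s2}, so $\Pi$ cannot reach zero from below at $T$.
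\item[(U)] $T<\infty$, $\phi(T)>0$ and $\Pi(T)=0$. Then $\Pi'(T)>0$. Otherwise $\Pi'(T)=0$ and $\Pi''(T)=-4\e\lambda\xi^3\xi'\,(g_\xi/\xi^3)_\xi>0$, which would make $\Pi$ positive just before $T$.
\item[(E)] $T=\infty$. Then $\xi\to\infty$, and $\phi\to0$ by \eqref{decay}. The integral in \eqref{first} is $O(\xi)$ for $b=0$ and $O(\xi^2)$ for $b>0$. So the conditions at infinity in \eqref{bc} hold.
\end{itemize}
The crossings in (O) and (U) are transversal, so these two cases occupy disjoint open sets of parameters.
\par
For $v=-\eta$ we have $\Phi(L)<0$, and (O) holds. For $v=\eta$ we have $\phi(LA)\ge3\eta/4$. Beyond that point $\xi'\ge1/2$, and by \eqref{decay} $\phi$ falls by at most $C/L$, which is less than $\eta/4$ for large $L$. So $\phi\ge\eta/2$ on $[0,T)$. This excludes (O) and (E), and (U) holds.

\subsection{The complete wormhole:}
Take $n$ throats with parameters $(u_i,v_i)$ and a common $\lambda$, numbered outward from the mouth. In case (II) take $n=1$. All $u_i$ and $v_i$ will be close to $1$, except that $|v_n|\le\eta$. Let $\phi_i^\mp$ and $\Pi_i^\mp$ be the values at the maxima on the inner and outer sides of the $i$-th throat, with $\Pi$ measured away from that throat. We impose the $2n$ conditions
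\be\label{match}
\phi_1^--1=0,\qquad \frac{\Pi_1^-}{4\e}=0,\qquad \phi_i^+-\phi_{i+1}^-=0,\qquad \frac{\Pi_i^++\Pi_{i+1}^-}{4\e}=0\quad(1\le i<n),
\ee
and require the last throat to be of type (E).
\par
Write the left sides of \eqref{match} as $\Psi_\e(x,v_n)$, where $x$ collects the $2n$ parameters other than $v_n$. By \eqref{cap} these continuous maps converge uniformly to $\Psi_0$, whose components are
\[
u_1-1,\qquad B(v_1,u_1,\lambda),\qquad v_i-u_{i+1},\qquad B(u_i,v_i,\lambda)+B(v_{i+1},u_{i+1},\lambda).
\]
At $v_n=0$ this map has a zero $x_*$, where all the other $u_i$ and $v_i$ equal $1$ and
\be\label{lam}
\lambda=\lambda_*=\frac{2}{3K}\quad\hbox{in case (I)},\qquad \lambda=\lambda_*=\frac{2}{3(\pi/2-\nu)}\quad\hbox{in case (II)}.
\ee
The Jacobian ${\cal J}=\partial_x\Psi_0(x_*,0)$ is invertible. The first two linearized equations give $\delta u_1=\delta\lambda=0$, because $\partial_\lambda B\ne0$. The others give $\delta v_i-\delta u_{i+1}=0$ and $\delta v_i+\delta u_{i+1}=0$, because $\partial_vB=(\gamma-2)/3\ne0$.
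\par
Choose a small cube centred at $x_*$. Each component of ${\cal J}^{-1}\Psi_0(x,0)=x-x_*+O(|x-x_*|^2)$ has strictly opposite signs on the corresponding pair of faces. The same holds for ${\cal J}^{-1}\Psi_\e(x,v_n)$ when $|v_n|\le\eta$, if first $\eta$ and then $\e$ are small.
\par
On the product $Q$ of this cube with $[-\eta,\eta]$ define
\[
\chi={\rm dist}(\,\cdot\,,Q\setminus{\rm U})-{\rm dist}(\,\cdot\,,Q\setminus{\rm O}),
\]
where U and O are the open sets of section 4.3 for the last throat. This function is continuous, negative on $v_n=-\eta$, positive on $v_n=\eta$, and zero exactly in case (E). The Poincar\'e--Miranda theorem \cite{mir} states that a continuous map of a box in $\mathbb R^m$ to $\mathbb R^m$ has a zero if each component has opposite signs on the corresponding pair of faces. Hence $({\cal J}^{-1}\Psi_\e,\chi)$ has a zero in $Q$.
\par
At this zero, neighbouring solutions have the same $\phi$, $\phi'$ and $\xi'=0$ at their common maximum. They also have the same $\xi$, because \eqref{s3} with $\xi'=0$ has only one root near $\phi^{-1/2}$ for small $\e$. By uniqueness for the initial value problem they are parts of one analytic solution. The first two conditions in \eqref{match} give a mouth with $r=r_0$. We have thus proved the main result.

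\begin{theorem}
Let $-1/(8\alpha)\le\Lambda\le0$, $0<w<1/3$ and $n\ge1$. For every sufficiently large $r_0$ there is an $M>0$ for which \eqref{e1}--\eqref{e3} have an inflating wormhole with $r(0)=r_0$ and exactly $n$ throats. As $r_0\to\infty$ it satisfies $r_0a_0^2\to4$ and $\lambda\to\lambda_*$. The same holds with $n=1$ for suitable amounts of dust and radiation, whose ratio $\rho_{\rm rad}/\rho_{\rm dust}$ at the mouth tends to any prescribed $\nu\in(0,\pi/2)$.
\end{theorem}
The limit $\lambda\to\lambda_*$, and likewise that of the other parameters, follows because the cube and $\eta$ may be taken arbitrarily small. Seen from infinity, the space narrows to a throat, goes through $n-1$ full oscillations in $\tau$, and then grows to the de Sitter radius.

\section{Exponential expansion, energy conditions and the action}

\subsection{Inflation in Lorentz time:}
The solution is analytic and even in $\tau$ about the mouth, so $\tau=it$ gives a real Lorentzian solution. With $H=\dot a/a$, $Y=H^2+a^{-2}$ and $\theta=\mu_a/a^3$, it obeys
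\be\label{lor}
\frac{\ddot a}{a}=\frac{r-b}{2}-Y,\qquad \ddot r+3H\dot r+r=\theta,\qquad FY=\frac{\mu}{a^4}+\frac{(r-b)^2-b}{4}-H\dot r .
\ee
Let $N=\ln(a/a_0)$ and $k=-dr/dN$. Then
\be\label{k}
\frac{dk}{dN}=-3k+\frac{r-\theta-k\dot H}{H^2}.
\ee
On bounded intervals of $s=t/(2\sqrt\e)$ the solution tends to de Sitter space, $\xi=\cosh s$ and $\phi=1$. The continuation of \eqref{s2} shows that for $s>0$
\[
k\to\frac{4}{\cosh^2s\,\sinh s}\int_0^s\big[\cosh^3s-\lambda_*g_\xi(\cosh s)\big]ds ,
\]
and this expression tends to $4/3$ at large $s$. So for any large fixed $N_1$ and small $\e$, the universe accelerates up to $N=N_1$, and there $1<k<2$ and $r=r_0+O(1)$.
\par
Now follow the solution as long as $1\le k\le2$ and $r\ge r_*$, where $r_*$ is a large constant. In this range $r\ge r_0e^{-N}/2$, so $a^{-2}$, $\mu/a^4$ and $\theta$ are all $O(re^{-N})$. The constraint gives $(F-k)Y=r^2/4+O(r)$, and therefore
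\be\label{H}
H^2=\frac r4-\frac1{a^2}+O(1),\qquad \dot H=\frac1{a^2}+O(1),\qquad \frac{\ddot a}{a}=\frac r4+O(1)>0 .
\ee
Equation \eqref{k} becomes
\[
\frac{dk}{dN}=4-3k+O\big(e^{-N}+r^{-1}\big),
\]
with a constant independent of $N_1$ and $r_*$. We fix these two numbers so that the error is below $1/2$. Then $k$ cannot leave the interval $(1,2)$, and $r$ decreases to $r_*$. Integrating the last equation and using $\int dN/r=O(\ln r_0)$, we get $r=r_0-\frac43N+O(\ln r_0)$. The number of e-folds up to $r=r_*$ is thus
\be\label{N}
N=\frac34r_0+O(\ln r_0)=\frac32\alpha R_0+O(\ln\alpha R_0),
\ee
where $R_0$ is the Ricci scalar at the mouth. The leading term is the usual slow roll value for the model of \cite{staro}.

\subsection{End of inflation and energy conditions:}
Suppose that $\ddot a\ge0$ for all $t>0$. Then $a$ grows at least linearly, so $\theta=O(a^{-3})$ is integrable. Since $\frac{d}{dt}(\dot r^2+r^2)^{1/2}\le\theta$, the curvature $r$ is bounded and the solution exists for all $t$. The first equation in \eqref{lor} gives $r\ge2H^2+2a^{-2}$. So $H$ is bounded, $\theta/r\to0$, and at late times
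\[
\ddot r+3H\dot r\le-r/2 .
\]
This gives $\frac{d}{dt}(a^3\dot r)\le-a$, so $r$ eventually decreases. Its limit is zero, since otherwise $\dot r$ would eventually stay below a negative constant. Hence $H\to0$, and $\omega=\dot r/r$ satisfies $\dot\omega\le-\omega^2/2-1/4$ at late times. Then $\omega$ diverges in finite time, which is impossible for a smooth positive $r$. Together with section 5.1 this proves the following.

\begin{theorem}
For large $r_0$, each wormhole of Theorem 2 continues to a real universe which accelerates for at least the number of e-folds \eqref{N}, with the nearly constant Hubble rate \eqref{H}. The acceleration ends at a finite time.
\end{theorem}
The matter has $0<p<\rho/3$, so it satisfies the null, dominant and strong energy conditions. By \eqref{pos} and \eqref{lor} we have $r>0$, and so $F>0$, on the whole wormhole and throughout the accelerated era. The effective Newton constant is therefore positive there.

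\subsection{Action for one throat and a flat end:}
Take case (I) with $b=0$ and $n=1$, and cut the geometry off at radius $\ell$. We add the Gibbons--Hawking--York term with its flat value removed, which is $-6\pi^2a^2(Fa'-1)$ at $a=\ell$. The conserved charge extends to infinity, as in \cite{CL}, so we also subtract its action in flat space, $6\pi^2\mu(\ell)/\gamma$. This defines
\be\label{S}
\frac{S_E}{6\alpha}=\lim_{\ell\to\infty}\Big\{2\pi^2\!\int\!\Big(-\frac32a^3r-\frac34a^3r^2+\frac3\gamma\mu_a\Big)d\tau-6\pi^2a^2(Fa'-1)\Big|_\ell-\frac{6\pi^2}{\gamma}\mu(\ell)\Big\}.
\ee
Let $a_t$ be the throat radius. By \eqref{A}, both $\mu$ and $P$ at the throat are $O(A^2)=o(\e)$. Also $M^2=O(\e^{2-\gamma})=o(\e)$.
\par
Outside the throat, \eqref{decay} gives $|P|\le C\mu$. Integrating $r'$ from infinity gives $r\le C\mu/a^2$, and with the second bound in \eqref{decay} we have $r\le C\mu/(a^2+a^4)$. By \eqref{first}, $D=a^2(1-a'^2)$ obeys $0<D\le a_t^2+C\mu a^2/(1+a^2)$. Since $0<1-a'\le D/a^2$, the exterior integrals are
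\[
\int a^3r^2d\tau=o(\e),\qquad \int\mu_a\,d\tau=\mu(\ell)+o(\e),\qquad \int a^3r\,d\tau=\mu(\ell)+P(\ell)+o(\e),
\]
with remainders which converge as $\ell\to\infty$. In that limit the constraint gives $D-\mu-P\to0$, so the boundary term is $3\pi^2[\mu(\ell)+P(\ell)]$ up to a vanishing error. The exterior therefore contributes $o(\e)$ to \eqref{S}.
\par
Between the throat and the mouth, section 4.2 and \eqref{e2} show that $\int a^3r\,d\tau$ and $\int\mu_ad\tau$ both equal $32\e/3+o(\e)$. For the $r^2$ term we return to the variables of section 4 and put $\Delta=\xi^2(1-\xi'^2)-\phi\xi^4$. Then
\[
\Delta'=-\xi\Pi,\qquad \phi^2\xi^3=\frac{\Delta^2}{\xi^5}-\Big(\xi'-\frac{\xi'^3}{3}\Big)' .
\]
By \eqref{Pi}, $|\Delta|\le CA^2+C\e d^{2+\gamma}$. At $\sigma=\sqrt A$ this gives $\xi'=1+O(A+\e)$. Integrating the second identity from there to the mouth gives $2/3+O(A^2+\e^2)$, while the interval $\sigma\le\sqrt A$ adds $O(A^2)$. So $\int a^3r^2d\tau=16\int\phi^2\xi^3d\sigma=32/3+o(\e)$. Collecting the terms,
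\be\label{Sf}
S_E=-96\pi^2\alpha\Big[1-\frac{2(1+3w)}{(1-3w)\,r_0}+o\Big(\frac1{r_0}\Big)\Big].
\ee
The usual slow roll estimate of the no-boundary action in this model is $-96\pi^2\alpha(1+1/r_0)^2$. It has the same limit, but its first correction has the opposite sign. To this order the weight $e^{-2S_E}$ of the wormholes grows with the number of e-folds. A similar trend was found numerically for hilltop potentials in \cite{LL1,LL2}. As in those works the comparison is between different charges, and here it also rests on the subtraction in \eqref{S}.

\section{Discussion}
The passage from a Euclidean wormhole through an oscillating era to inflation, proposed in \cite{MB}, is forbidden in vacuum $R^2$ gravity. It takes place in $R+\alpha R^2-2\Lambda$ gravity with a fluid obeying the standard energy conditions. One smooth solution then contains the flat or AdS region, any chosen number of throats, an inflationary era as long as one likes, and the end of that era.
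\par
For $\Lambda=0$, Theorems 1 and 2 show that inflating wormholes with arbitrarily large $R_0$ exist exactly when $0<w<1/3$. The two limits have different origins. The condition $w<1/3$ lets the trace of the stress tensor hold the curvature above its vacuum value. The condition $w>0$ lets the curvature cross a narrow throat without changing sign. Dust alone and radiation alone each fail one of these conditions, while a mixture of the two can meet both.
\par
Several questions remain open. The proof gives no numerical value for the threshold on $r_0$, and it does not establish uniqueness. Wormholes with bounded $r_0$ may exist for $-1/3<w\le0$. We have also not studied negative modes, which must be understood before \eqref{Sf} can be read as a nucleation rate.

\end{document}
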